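\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vr}{vr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The volume of Schatten balls up to a factor $1+o(1)$]{The volume of Schatten unit balls\\ up to a factor $1+o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_p^n(\F)$ be the unit ball of the Schatten $p$-class of real, complex or quaternionic $n\times n$ matrices. The formula of Saint Raymond and of Kabluchko, Prochno and Th\"ale gives its volume up to a factor $\e^{o(n^2)}$. We obtain the volume up to a factor $1+o(1)$ for every $0<p<\infty$, with an explicit constant for $p\ge1$. The formula has a phase transition at the nuclear norm: a power of $\log n$ appears at $p=1$, and an additional power of $n$ appears for $p<1$. The proof is based on a rigidity estimate for singular values that holds down to the smallest ones, uniformly across $p=1$. As a consequence, we expand the volume ratio of the Schatten balls with relative error $o(n^{-2})$.
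\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\F\in\{\R,\C,\mathbb H\}$ and $\beta=\dim_\R\F$. For $0<p<\infty$, the Schatten ball $B_p^n(\F)\subset\R^{\beta n^2}$ is the set of $n\times n$ matrices over $\F$ whose singular values satisfy $\sum_j s_j^p\le1$. Saint Raymond \cite{SR} found the order of its volume radius, and Kabluchko, Prochno and Th\"ale \cite{KPT} identified the constant:
\begin{equation}\label{eq:KPT}
\big(\Vol B_p^n(\F)\big)^{1/(\beta n^2)}\sim v_n(p):=n^{-\frac12-\frac1p}\sqrt{\frac{2\pi\e^{3/2}\Delta(p/2)}{\beta}},
\end{equation}
where $\sim$ means that the quotient tends to $1$ as $n\to\infty$, and
\[
\Delta(q)=\frac14\Big(\frac{2a_q}{\sqrt\e}\Big)^{1/q},\qquad a_q=\frac{\sqrt\pi\,\Gamma(q+1)}{\Gamma(q+\frac12)}.
\]
The quaternionic case is due to Dadoun, Fradelizi, Gu\'edon and Zitt \cite{DFGZ}. Exact formulas for the volume are available for $p=2$ and for the operator norm $p=\infty$; see \cite{SR,JKP}.

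Finer results are known for the balls of \emph{self-adjoint} matrices. Their logarithmic volume was expanded up to $o(n)$ by Dworaczek Guera, Memin and Pain \cite{DMP} for $p\ge2$, and by Sonnleitner \cite{So} for $p>1$, using work of Lebl\'e and Serfaty \cite{LS}. For complex Hermitian matrices the error is $o(1)$, by the Riemann--Hilbert analysis of Kriecherbauer and McLaughlin \cite{KM} and of Claeys, Krasovsky and Minakov \cite{CKM}. For $B_p^n(\F)$ itself, already the next-order term is left open in \cite{So}, because the relevant equilibrium density is unbounded at the origin. In general the potential is singular at that same point. It is analytic if $p$ is an even integer, and then the complex case falls under the Hankel determinant asymptotics of Charlier and Gharakhloo \cite{CG}.

\subsection{Asymptotic volume of Schatten balls}
Throughout, $q=p/2$. Put
\[
g(z)=\int_0^1\big(w^2+(1-w^2)z\big)^{q-1}\dd w,\qquad \lambda(z)=\log\big(q\,g(z)\big),
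\]
and define numbers $\lambda_j$, depending only on $p$, by the Fourier expansion
\[
\lambda(\sin^2\vartheta)=\lambda_0+\sum_{j\ge1}\lambda_j\cos 2j\vartheta .
\]
Further, let
\[
\kappa=\frac{(2-\beta)^2}{4\beta},\qquad \tau=\frac18+\frac\kappa4 .
\]
Thus $\kappa=0$ for $\C$, and $\kappa=1/4$ for $\R$ and $\mathbb H$.

\begin{thm}\label{thm:main}
Let $\F\in\{\R,\C,\mathbb H\}$ and $0<p<\infty$. As $n\to\infty$,
\[
\Vol B_p^n(\F)\sim v_n(p)^{\beta n^2}\,\e^{(\frac\beta2-1)\lambda_0n}\,\frac{\Theta_n(p)}{n\sqrt{\pi\beta}},
\]
where
\[
\Theta_n(p)=C_{p,\beta}\times
\begin{cases}
(2-2/p)^{\tau}&:p>1\\
(2/\log n)^{\tau}&:p=1\\
n^{-(1-p)(\frac1{8p}+\frac\kappa4)}&:p<1
\end{cases}
\]
and $C_{p,\beta}\in(0,\infty)$ does not depend on $n$. For $p\ge1$,
\[
C_{p,\beta}=\Big(\frac p2\Big)^{\frac{11-10\kappa}{24}}\exp\Big(\kappa\lambda_0+\frac\kappa4\sum_{j\ge1}j\lambda_j^2\Big).
\]
\end{thm}

For example, the complex nuclear ball satisfies
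\[
\Vol B_1^n(\C)\sim\Big(\frac{\pi^3\sqrt\e}{4n^3}\Big)^{n^2}\frac{1}{2^{5/6}\sqrt\pi\;n\,(\log n)^{1/8}}.
\]
For $p<1$ the proof expresses $C_{p,\beta}$ through the limit laws of the smallest singular values. We do not have a closed formula for this constant.

\subsection{Volume ratio of Schatten balls}
The volume ratio $\vr(K)$ of a convex body $K\subset\R^d$ is $(\Vol K/\Vol\mathcal E)^{1/d}$, where $\mathcal E$ is the ellipsoid of largest volume in $K$. For Schatten balls it was computed up to a factor $1+o(1)$ in \cite[Theorem 2]{KPT}. Theorem \ref{thm:main} reduces this factor to $1+o(n^{-2})$.

\begin{thm}\label{thm:vr}
Let $\F\in\{\R,\C\}$ and $1\le p<\infty$. Then
\[
\vr\big(B_p^n(\F)\big)=n^{(\frac12-\frac1p)_+}\sqrt{\frac{\Delta(p/2)}{\Delta(1)}}\;
\exp\bigg(\Big(\frac12-\frac1\beta\Big)\frac{\lambda_0}{n}+\frac{\log\Theta_n(p)+o(1)}{\beta n^2}\bigg).
\]
In particular,
\[
\vr\big(B_1^n(\R)\big)=\frac{\pi}{2\e^{1/4}}\bigg(1+\frac1n\log\frac{\Gamma(1/4)}{\sqrt{2\pi}\,\Gamma(3/4)}-\frac{\log\log n}{4n^2}+O(n^{-2})\bigg).
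\]
\end{thm}

\subsection{Organization of the paper}
Section \ref{s:red} reduces Theorem \ref{thm:main} to the asymptotics of a partition function, and Section \ref{s:eq} describes the equilibrium measure. The rigidity estimate is proved in Section \ref{s:rig} and sharpened by loop equations in Section \ref{s:loop}. We then differentiate the partition function in $q$ (Section \ref{s:der}) and integrate starting from the Euclidean ball (Section \ref{s:int}). Theorem \ref{thm:vr} is deduced in Section \ref{s:vr}.

Combining loop equations with an interpolation of the potential is the method of Johansson \cite{Jo} and of Borot and Guionnet \cite{BG}; it is also used in \cite{DMP}. For polynomial potentials, constant terms of the type found here were computed in the physics literature \cite{BEMN,Ch}. Convexity is a familiar tool for proving rigidity; see Bourgade, Erd\H os and Yau \cite{BEY}. The additional ingredient here is control of the singular hard edge on all scales, uniformly in $q$.

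\section{Proof of Theorem \ref{thm:main}}

In this section $\beta>0$ is arbitrary, $b=1/\beta-1/2$, and so $\kappa=\beta b^2$. The parameter $q$ ranges over a compact interval $I\subset(0,\infty)$ containing $[1/2,1]$, and $n$ is large. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\beta$, $I$ and the angles of the sectors considered. Unless stated otherwise, they do not depend on $n$ or $q$. The same applies to the small exponent $\eta>0$, which may decrease from line to line. A dot denotes $\partial/\partial q$, we write $\mu(f)=\int f\dd\mu$, and
\[
Df(z)=zf'(z).
\]

\subsection{Reduction to a partition function}\label{s:red}
Let $V(x)=a_qx^q/q$. On $\{0<x_1<\dots<x_n\}$ consider the probability density
\begin{equation}\label{eq:dens}
\frac1{Z_n(q)}\prod_{i<j}(x_j-x_i)^\beta\prod_jx_j^{\beta/2-1}\e^{-\beta nV(x_j)}.
\end{equation}
The symbols $\Pro$, $\E$ and the $L^r$-norms $\|\cdot\|_r$ refer to this law. We shall prove the following.

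\begin{proposition}\label{prop:Z}
For all $\beta,q>0$, with $\Theta_n$ as in Theorem \ref{thm:main},
\[
\log\frac{Z_n(q)}{Z_n(1)}=\frac{3\beta}4\Big(1-\frac1q\Big)n^2+\Big(\frac\beta2-1\Big)\lambda_0n+\log\frac{\Theta_n(2q)}{\sqrt q}+o(1).
\]
\end{proposition}

This implies Theorem \ref{thm:main}. Indeed, let $d=\beta n^2$. Integrating $\exp(-\sum s_j^p)$ over all matrices, and passing to the squared singular values by the Weyl integration formula (see \cite{SR,DFGZ}), we get
\[
\Gamma(1+d/p)\Vol B_p^n(\F)=c_{n,\beta}\,(\beta na_q/q)^{d/p}Z_n(q)
\]
with $c_{n,\beta}$ independent of $p$. Stirling's formula and Proposition \ref{prop:Z} give
\begin{equation}\label{eq:ratio}
\begin{split}
\frac{\Vol B_p^n(\F)}{\Vol B_2^n(\F)}&\sim\sqrt q\,\Big(\frac{2\e a_q}n\Big)^{d/p}\Big(\frac{4\e}n\Big)^{-d/2}\frac{Z_n(q)}{Z_n(1)}\\
&\sim\Big(\frac{v_n(p)}{v_n(2)}\Big)^{d}\e^{(\frac\beta2-1)\lambda_0n}\,\Theta_n(p).
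\end{split}
\end{equation}
Finally, $\Vol B_2^n(\F)=\pi^{d/2}/\Gamma(1+d/2)\sim v_n(2)^d/\sqrt{\pi d}$.

\subsection{The equilibrium measure}\label{s:eq}
Let $\omega({\rm d}x)={\rm d}x/(\pi\sqrt{x(1-x)})$ be the arcsine law on $[0,1]$. Let $\mu$ be the law of the product of two independent variables, one with law $\omega$ and one with density $qr^{q-1}$ on $[0,1]$. This is the squared Ullman distribution that underlies \cite{KPT}. Its density is
\[
\rho(x)=\frac q\pi\int_x^1\frac{r^{q-1}\dd r}{\sqrt{x(r-x)}}=\frac{2q}\pi\,g(x)\sqrt{\frac{1-x}x},
\]
its moments are $\mu(x^s)=q/((q+s)a_s)$, and its distribution function on $[0,1]$ is
\begin{equation}\label{eq:F}
\begin{split}
F(x)=\int\min\{1,(x/y)^q\}\,\omega({\rm d}y)&=\frac{x\rho(x)}q+\omega([0,x])\\
&=\frac2\pi\Big(g(x)\sqrt{x(1-x)}+\arcsin\sqrt x\Big).
\end{split}
\end{equation}

Put $f_z(x)=z/(z-x)$. Let $\sigma(z)=\sqrt{z(z-1)}$ be analytic off $[0,1]$, with $\sigma(z)/z\to1$ at infinity. For $z>1$, the quantities $\mu(f_z)$ and $a_qz^q$ are the integrals of $qr^{q-1}(1-r/z)^{-1/2}$ over $(0,1)$ and $(0,z)$, respectively. Hence
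\begin{equation}\label{eq:St}
a_qz^q-\mu(f_z)=2q\,g(z)\sigma(z).
\end{equation}
Continuing analytically and averaging the boundary values on $(0,1)$, we find that ${\rm p.v.}\int\frac{x}{x-y}\,\mu({\rm d}y)=a_qx^q$ there. Since $\rho\in L^r$ for some $r>1$, the antisymmetry of the Hilbert transform yields
\begin{equation}\label{eq:EL}
\frac12\iint K_\psi\dd\mu\dd\mu=a_q\,\mu(x^q\psi),\qquad K_\psi(x,y):=\frac{x\psi(x)-y\psi(y)}{x-y},
\end{equation}
for every piecewise $C^1$ function $\psi$ (finitely many jumps are allowed) with $D\psi$ bounded.

Fix $0<\theta_0\le\pi/4$ with $|q-1|\theta_0\le\pi/4$ on $I$, and let $\Sigma=\{z\ne0:|\arg z|\le\theta_0\}$. Then $\operatorname{Re}g(z)\asymp|g(z)|\asymp g(|z|)$ on $\Sigma$. Consequently $\lambda$ and
\[
\varphi:=\frac{\dot g}{qg}
\]
are analytic on $\Sigma$. From \eqref{eq:F}, $g(1)=1$ and $g'(1)=\frac23(q-1)$ we get
\begin{equation}\label{eq:phi}
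\dot F(x)=x\rho(x)\varphi(x),\qquad\varphi(1)=0,\qquad\varphi'(1)=\frac2{3q}.
\end{equation}
Differentiating \eqref{eq:F} in $x$ gives the first of the following identities, and it implies the other two:
\begin{equation}\label{eq:ode}
\ell:=\frac{D\sigma}\sigma+D\lambda=q-\frac1{2(1-z)g},\qquad
qD\varphi=1+\frac{\dot g}{2(1-z)g^2},\qquad
\ell\varphi+D\varphi=\dot\lambda .
\end{equation}

For $0<t\le1$ we use the notation
\[
T=\log(\e/t),\qquad\eps=q-\tfrac12,\qquad q_*=\min\{q,\tfrac12\},\qquad\chi(t)=T^{-2}\,t^{\min\{|\eps|/2,\,1/8\}}.
\]

\begin{lemma}\label{lem:est}
Let $z\in\Sigma$ and $t=|z|$.
\begin{enumerate}
\item[(a)] For $t\ge1$ we have $g(t)\asymp t^{q-1}$. For $0<s\le t\le1$,
\[
g(t)\asymp\int_0^T\e^{-\eps u}\dd u,\qquad F(t)\asymp\sqrt t\,g(t),\qquad
\Big(\frac st\Big)^{1/2}\lesssim\frac{F(s)}{F(t)}\lesssim\Big(\frac st\Big)^\eta .
\]
\item[(b)] $|D\lambda(z)|+|D\varphi(z)|\lesssim1$ and $|\varphi(z)|+|\dot\lambda(z)|\lesssim1+|\log t|$.
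\item[(c)] For $t\le1$ we have $|D^2\lambda(z)|\lesssim\chi(t)$ and $|D\lambda(z)+\frac12-q_*|\lesssim T\chi(t)$.
\item[(d)] Let $z\to0$. If $q<1/2$, then $D\varphi(z)\to1/q$. If $q>1/2$, then $D\varphi(z)=O(t^\eta)$, with constants that are locally uniform in $q>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\ge1$, use $(1-w^2)t\le w^2+(1-w^2)t\le t$. For $t\le1$, use $w^2+(1-w^2)t\asymp t+w^2$, split the integral at $\sqrt t$ and substitute $w=\e^{-u/2}$. In particular $g(s)\gtrsim g(t)\gtrsim1$. With \eqref{eq:F} this gives the estimate for $F$ and the lower bound on the quotient. The upper bound follows from $DF=x\rho\asymp F$ on $(0,1/2]$.

(b) Differentiating under the integral gives $|\dot g(z)|\lesssim(1+|\log t|)g(t)$, which is the second claim. For $t\le1$ it also gives
\[
|\dot g(z)|\lesssim\int_0^T(1+u)\e^{-\eps u}\dd u\lesssim g(t)^2,
\]
because $\int_0^Tu\e^{-\eps u}\dd u\le(\int_0^T\e^{-\eps u}\dd u)^2$. The first claim now follows from \eqref{eq:ode} if $t\notin[1/2,2]$, and from compactness otherwise.

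(c) We may assume $t\le1/2$. By \eqref{eq:ode}, $|D^2\lambda|\lesssim t+|Dg|/|g|^2$. Moreover,
\begin{equation}\label{eq:Dg}
|Dg(z)|\lesssim t\int_0^1(t+w^2)^{q-2}\dd w\lesssim t^\eps+\sqrt t .
\end{equation}
Part (a) and the bound $\sinh y\gtrsim y\e^{y/2}$ for $y\ge0$ show that $g(t)\gtrsim T\,t^{\eps/2-|\eps|/4}$. Together with $g(t)\gtrsim1$ and $\sqrt t\lesssim\chi(t)$, this proves the first estimate. As $z\to0$, the function $1/g$ tends to $(2q-1)_+$, so $D\lambda\to q_*-\frac12$ by \eqref{eq:ode}. Integrating the first estimate gives the second.

(d) For $q<1/2$ we have $|\dot g|/|g|^2\lesssim T/g(t)\to0$, and \eqref{eq:ode} applies. For $q>1/2$, write $qD\varphi=\partial_q(Dg/g)$. Here $1/g$ and $\dot g$ are bounded, and $D\dot g$ satisfies \eqref{eq:Dg} with an extra factor $T$.
\end{proof}

\subsection{Rigidity}\label{s:rig}
Define
\[
N(t)=n\mu([0,t]),\qquad\gamma(s)=F^{-1}(s/n),\qquad t_n=t_n(q)=\gamma(1).
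\]
By Lemma \ref{lem:est}(a),
\begin{equation}\label{eq:growth}
\gamma(s')/\gamma(s)\gtrsim(s'/s)^2,\qquad0<s\le s'\le n.
\end{equation}
We first show that each $\log x_k$ is concentrated, and then locate its mean.

\begin{lemma}\label{lem:conc}
For $1\le k\le n$ and $u>0$ we have $\Pro[|\log x_k-\E\log x_k|>u]\lesssim\e^{-\eta u\sqrt k}$.
\end{lemma}

\begin{proof}
Fix $0<\nu<\min\{\beta/2,\min I\}$, so that $\nu<1$. The variables $y_j=x_j^\nu$ have a density proportional to $\e^{-\mathcal H}$ on a convex cone, where
\[
\mathcal H=-\beta\sum_{i<j}\log(x_j-x_i)-\Big(\frac\beta2-\nu\Big)\sum_j\log x_j+\beta n\sum_jV(x_j).
\]
Differentiate twice at $s=0$ along the line $y_j(s)=y_j(1+\nu v_js)$. Then $x_j'=v_jx_j$ and $x_j''=(1-\nu)v_j^2x_j$. For $i<j$, the second derivative of $-\log(x_j-x_i)$ equals
\[
\nu A_1^2+(1-\nu)A_2^2,\qquad A_1=\frac{v_jx_j-v_ix_i}{x_j-x_i},\quad A_2=\frac{\sqrt{x_ix_j}\,(v_j-v_i)}{x_j-x_i}.
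\]
Since $v_j=A_1-\sqrt{x_i/x_j}\,A_2$, this is at least $\nu(1-\nu)v_j^2$. The second derivative of $-\log x_j$ is $\nu v_j^2$, and $V(x_j)$ is convex in $y_j$. Therefore $\mathcal H''\gtrsim\sum_jjv_j^2$.

The Brascamp--Lieb inequality \cite{BL} states that $\operatorname{Var}h\le\E\langle(\nabla^2\mathcal H)^{-1}\nabla h,\nabla h\rangle$. Thus
\[
\operatorname{Var}h\lesssim\E\sum_j\frac{(x_j\partial_{x_j}h)^2}j .
\]
In particular, the law of $\log x_k$ satisfies a Poincar\'e inequality with constant $O(1/k)$. This implies exponential concentration on the scale $k^{-1/2}$; see \cite[Section 3.1]{Le}.
\end{proof}

Let $\psi_j=\psi_j(x_j)$ be $C^1$ functions such that $\psi_j$ and $D\psi_j$ grow at most like a power of $|\log x_j|$. Let $Y$ be smooth, with $Y$ and all $x_j\partial_jY$ bounded. The density \eqref{eq:dens} vanishes when two points collide, so integration by parts gives
\begin{multline}\label{eq:ibp}
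\E\,Y\bigg(\sum_{i<j}\frac{x_j\psi_j-x_i\psi_i}{x_j-x_i}+\sum_j\Big(\frac{D\psi_j}\beta+\frac{\psi_j}2-na_qx_j^q\psi_j\Big)\bigg)\\
=-\frac1\beta\,\E\sum_j\psi_jx_j\partial_jY .
\end{multline}

\begin{proposition}\label{prop:rig}
There is $k_0=k_0(\beta,I)$ such that for $k_0\le k\le n$ and $k-1\le s\le k$,
\[
|\E\log x_k-\log\gamma(s)|\lesssim k^{-2/5}.
\]
\end{proposition}

\begin{proof}
Put $u_j=\log(x_j/\gamma(j))$ and $B=\max_{k_0\le j\le n}j^{2/5}|\E u_j|$. Fix $k\ge k_0$ and a sign $\varsigma=\pm1$, and let $A=\lceil k^{3/5}\rceil$. We take $k_0$ so large that $k\ge4A$.

\medbreak\noindent\textit{Step 1: A barrier.}
For $M>0$ let $\gamma_M(s)=(M/n)^{1/q}F^{-1}(s/M)$ on $(0,M]$, and $\gamma_M(s)=0$ for $s\le0$. On $(0,n]$ we compare
\[
x(s)=x_{\lceil s\rceil}\qquad\text{with}\qquad y(s)=\gamma_{n+\varsigma A}(s+\varsigma A).
\]
Set $\delta(s)=\varsigma\log(x(s)/y(s))$, which is $-\infty$ where $y(s)=0$.

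The formula for $\rho$ and Lemma \ref{lem:est}(a) give $(\log F^{-1})'(v)\lesssim v^{-1}(1-v)^{-1/3}$. Hence $\log\gamma$ oscillates by $O(j^{-2/3})$ on $[j-1,j]$ for $j\ge2$. Also, $|\partial_h\log\gamma_{n+h}(s+h)|\lesssim1/s$ for $|h|\le s/2$. It follows that
\begin{equation}\label{eq:delta}
|\delta(s)-\varsigma u_j|\le C_1k^{-2/5},\qquad j\ge k,\quad j-1<s\le j .
\end{equation}

Let $r=B(2k)^{-2/5}+(C_1+1)k^{-2/5}$, and define
\[
f(s)=(\delta(s)-r)_+^5,\qquad f_1(s)=5(\delta(s)-r)_+^4,\qquad
\mathcal K_y(s,s')=\frac{y(s)f(s)-y(s')f(s')}{y(s)-y(s')}.
\]
We put $\mathcal K_y=0$ if $y(s)=y(s')=0$. With all integrals over $(0,n)$, we claim that
\begin{equation}\label{eq:barrier}
\varsigma\Big(\frac12\iint\mathcal K_y-na_q\int y^qf\Big)\le-A\int f .
\end{equation}
By \eqref{eq:EL} and scaling, the analogous bracket for $\gamma_M$ on $(0,M)$ vanishes. If $\varsigma=1$, then $y$ arises from $\gamma_{n+A}$ by deleting an initial interval of length $A$, on which we extend $f$ by zero. A deleted point $s'$ contributes at least $f(s)$ to the kernel at $(s,s')$, which gives \eqref{eq:barrier}. If $\varsigma=-1$, then $y$ arises from $\gamma_{n-A}$ by adding an interval of length $A$ on which $y=f=0$. An added point contributes exactly $f(s)$, and \eqref{eq:barrier} is an equality.

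\medbreak\noindent\textit{Step 2: Comparison.}
If $s'<s$ lie in different cells $(j-1,j]$, define $\mathcal K_x(s,s')$ in the same way, so that
\[
\mathcal K_x(s,s')=f(s)+\frac{f(s)-f(s')}{x(s)/x(s')-1}.
\]
Since $f$ is a nondecreasing function of $\delta$, the difference $f(s)-f(s')$ vanishes or has the sign of $\varsigma\big(x(s)/x(s')-y(s)/y(s')\big)$. Therefore $\varsigma\mathcal K_x\le\varsigma\mathcal K_y$. This also holds if $y(s')=0$, since then $\varsigma=-1$, $f(s')=0$ and $\mathcal K_y=f(s)$. Furthermore $\varsigma(x^q-y^q)f\ge0$, because $r>0$.

On a single cell, $yf$ is a function of $y$ with derivative $f-\varsigma f_1$, and $f+f_1$ is monotone. So for $s,s'$ in the same cell,
\[
|\mathcal K_y(s,s')|\le(f+f_1)(s)+(f+f_1)(s').
\]

Apply \eqref{eq:ibp} with $Y=\varsigma$ and $\psi_j=\int_{j-1}^jf$, for which $D\psi_j=\varsigma\int_{j-1}^jf_1$. The preceding inequalities and \eqref{eq:barrier} give
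\[
A\,\E\int f\le C_2\,\E\int(f+f_1)
\]
with $C_2$ depending only on $\beta$. We choose $k_0$ so large that $A\ge2C_2$. Then H\"older's inequality yields
\begin{equation}\label{eq:fifth}
\E\int f\lesssim A^{-5}\,\E\,|\{s:\delta(s)>r\}| .
\end{equation}

\medbreak\noindent\textit{Step 3: Conclusion.}
Suppose that $j\ge2k$ and $\delta(s)>r$ for some $s\in(j-1,j]$. By \eqref{eq:delta} and the choice of $r$, this forces $|u_j-\E u_j|>j^{-2/5}$. By Lemma \ref{lem:conc} the probabilities of these events have a bounded sum. Hence the right-hand side of \eqref{eq:fifth} is $O(kA^{-5})=O(k^{-2})$, and
\[
\varsigma\,\E u_k\le C_1k^{-2/5}+r+\Big(\E\int f\Big)^{1/5}\le\big(2^{-2/5}B+C_3\big)k^{-2/5}.
\]
Maximizing over $\varsigma$ and $k$ gives $B\le2^{-2/5}B+C_3$, so $B\lesssim1$. The bound on the oscillation of $\log\gamma$ completes the proof.
\end{proof}

Enlarging $k_0$, we obtain from Lemma \ref{lem:conc} and Proposition \ref{prop:rig} that
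\begin{equation}\label{eq:rig}
\big\|\e^{|\log(x_j/\gamma(s))|}-1\big\|_8\lesssim j^{-2/5},\qquad j>k_0,\quad j-1\le s\le j .
\end{equation}

For the first $k_0$ points we use the FKG inequality \cite{KR}. It states that if a density $h$ on $\R^k$ satisfies $h(x\vee y)h(x\wedge y)\ge h(x)h(y)$, then coordinatewise nonincreasing functions are nonnegatively correlated. The hypothesis holds for every density proportional to $\prod_{i<j}(x_j-x_i)_+^\beta\prod_jw(x_j)$, because it holds for each factor.

\begin{lemma}\label{lem:small}
For all $t>0$ we have $\Pro[x_1\le t]\lesssim(t/t_n)^\eta$.
\end{lemma}

\begin{proof}
Condition on $(x_j)_{j>k_0}$, and define $s$ by $1/s=1/t_n+2\sum_{j>k_0}1/x_j$. The first $k_0$ points have a density of the above form, with
\[
w(x)=x^{\beta/2-1}\e^{-\beta nV(x)}\prod_{j>k_0}(1-x/x_j)_+^\beta .
\]
Since $nt_n^q\le nF(t_n)=1$, we have $w(x)\asymp x^{\beta/2-1}$ on $(0,s]$. By FKG, conditioning further on $x_{k_0}\le s$ does not decrease the probability of $x_1\le t$. After rescaling by $s$, we see that this probability is $\lesssim\min\{1,(t/s)^{\beta/2}\}$. Finally, $\E[t_n/s]\lesssim1$ by \eqref{eq:growth} and \eqref{eq:rig}, and Jensen's inequality proves the claim.
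\end{proof}

We restate these results in terms of
\[
L=\sum_j\delta_{x_j}-n\mu,\qquad X(z)=L(f_z),\qquad
W_\alpha(t)=\begin{cases}N(t)^\alpha&:t\ge t_n\\(t/t_n)^\eta&:t<t_n.\end{cases}
\]

\begin{lemma}\label{lem:apriori}
{\rm(a)} For every $\theta>0$ we have $\|X(z)\|_8\lesssim W_{3/5}(|z|)$ on $\{|\arg z|\ge\theta\}$.

{\rm(b)} If $q<1/2$ and $\zeta\notin[0,\infty)$ are fixed, then $\E X(t_n\zeta)$ and $\E X(t_n\zeta)^2$ converge as $n\to\infty$.
\end{lemma}

\begin{proof}
(a) Let $t=|z|$. Then $|f_z(x)|\lesssim t/(t+x)$ and $|Df_z(x)|\lesssim t/(t+x)$. Write
\begin{equation}\label{eq:cells}
X(z)=\sum_{j=1}^n\int_{j-1}^j\big(f_z(x_j)-f_z(\gamma(s))\big)\dd s .
\end{equation}
The terms with $j\le k_0$ have norm $\lesssim\min\{1,(t/t_n)^\eta\}$, by Lemma \ref{lem:small} and the bound $N(u)\lesssim(u/t_n)^\eta$ for $u\le t_n$. By \eqref{eq:rig}, for $k\ge k_0$ the sum over $j>k$ has norm
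\begin{equation}\label{eq:tail}
\lesssim\int_k^ns^{-2/5}\frac t{t+\gamma(s)}\dd s .
\end{equation}
By \eqref{eq:growth}, this is $O(t/t_n)$ if $t<t_n$. If $t\ge t_n$, splitting the integral at $N(t)$ shows that it is $O(N(t)^{3/5})$.

(b) Put $\xi_j=n^{1/q}x_j$. The law of $(\xi_1,\dots,\xi_n)$ in the system with $n+1$ points has, with respect to its law in the system with $n$ points, a density proportional to
\[
\int_0^\infty\prod_{j\le n}(y-\xi_j)_+^\beta\,y^{\beta/2-1}\e^{-\beta V(y)}\dd y .
\]
This function is nonincreasing. By FKG, for fixed $k$ the vector $(\xi_1,\dots,\xi_k)$ decreases stochastically in $n$. It therefore converges in law in $[0,\infty)^k$.

By \eqref{eq:F}, for $t\le1$,
\begin{equation}\label{eq:Fsmall}
1\le\frac{F(t)}{t^q}\le\omega(y^{-q})\lesssim\frac1{|\eps|},\qquad\text{and}\qquad\lim_{t\to0}\frac{F(t)}{t^q}=\omega(y^{-q}).
\end{equation}
So $n^{1/q}t_n$ has a positive limit and $\gamma(s)/t_n\to s^{1/q}$. Thus, at $z=t_n\zeta$, the sum of the first $k$ terms of \eqref{eq:cells} converges in law. By \eqref{eq:tail} and \eqref{eq:growth}, the remaining sum tends to zero in $L^8$ as $k\to\infty$, uniformly in $n$. Hence $X(t_n\zeta)$ converges in law. It is bounded in $L^8$ by (a), so its first two moments converge.
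\end{proof}

\subsection{The loop equations}\label{s:loop}
For smooth $\psi$ with $D\psi$ bounded, put
\[
\Xi\psi(x)=a_qx^q\psi(x)-\int K_\psi(x,y)\,\mu({\rm d}y),\qquad Q(\psi)=\iint K_\psi\dd L\dd L .
\]
Take $\psi_j=\psi$ in \eqref{eq:ibp}, expand around $n\mu$, and use \eqref{eq:EL} and $K_\psi(x,x)=\psi(x)+D\psi(x)$. This gives
\begin{equation}\label{eq:loop}
n\,\E\big[YL(\Xi\psi)\big]=\E\,Y\Big(\frac12Q(\psi)+b\,(n\mu+L)(D\psi)\Big)+\frac1\beta\,\E\sum_j\psi(x_j)\,x_j\partial_jY .
\end{equation}
By \eqref{eq:St}, for $x>1$,
\begin{equation}\label{eq:Xi}
\Xi\psi(x)=2q\,g(x)\sigma(x)\psi(x)+\int_0^1\frac{y\psi(y)\rho(y)}{x-y}\dd y .
\end{equation}
We also use the elementary formulas, valid for $z\notin[0,1]$,
\begin{equation}\label{eq:elem}
\frac1\pi\int_0^1\frac{\sqrt{y(1-y)}}{z-y}\dd y=z-\frac12-\sigma(z),\qquad
\frac1\pi\int_0^1f_z(y)\sqrt{\frac{1-y}y}\dd y=z-\sigma(z).
\end{equation}

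For $z\notin[0,\infty)$ define
\[
G_z(x)=\frac{f_z(x)}{2qn\,\sigma(z)g(x)},\qquad m(z)=n\mu(DG_z).
\]
The function $m$ does not depend on $n$. It extends analytically to $\C\setminus[0,1]$ and is $O(1/|z|)$ at infinity. Partial fractions in \eqref{eq:Xi} and the first formula in \eqref{eq:elem} show that
\begin{equation}\label{eq:inv}
n\,\Xi G_z=f_z+{\rm const},\qquad n\mu(G_zDf_z)=-\frac{z^2\sigma''(z)}{2\sigma(z)}=\frac1{8(z-1)^2}.
\end{equation}
The first identity is obtained for $x>1$ and extends to $x>0$ by analyticity.

Let $\mathcal C$ be the positively oriented boundary of a sector $|\arg\zeta|<\theta'$ with $\theta'\le\theta_0$, and abbreviate
\[
\oint_{\mathcal C}h=\frac1{2\pi i}\int_{\mathcal C}h(\zeta)\frac{{\rm d}\zeta}\zeta .
\]
If $\psi$ is analytic on the closed sector without the origin, and $\psi(\zeta)=O(1+|\log|\zeta||)$, then
\begin{equation}\label{eq:cauchy}
L(\psi)=\oint_{\mathcal C}\psi X,\qquad Q(\psi)=\oint_{\mathcal C}\psi X^2 .
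\end{equation}
Indeed, on the sector truncated at a large radius, Cauchy's formula gives $\psi(x)=\oint\psi f_\zeta(x)$ and $K_\psi(x,y)=\oint\psi f_\zeta(x)f_\zeta(y)$. Fubini's theorem applies because $\mu(|f_\zeta|)\lesssim|\zeta|^\eta$ on $\mathcal C$. The large arc is negligible because $L$ has total mass zero, so that $X(\zeta)=O(1/|\zeta|)$ for each configuration.

\begin{proposition}\label{prop:mom}
Let $\theta>0$. For $|\arg z|\ge\theta$ and $|z|\ge t_n$,
\[
\big|\E X(z)-b\,m(z)\big|+\Big|\E X(z)^2-b^2m(z)^2-\frac1{8\beta(z-1)^2}\Big|\lesssim\Big(\frac{t_n}{|z|}\Big)^\eta .
\]
\end{proposition}

\begin{proof}
Take $\theta'=\min\{\theta/2,\theta_0\}$ and $t=|z|$. At a point of modulus $s$ in the sector, the functions $G_z$, $DG_z$, $G_zDf_z$ and $G_zDf_{\bar z}$ are bounded by a constant times
\[
H(t,s)=\frac{\sqrt t}{n\sqrt{1+t}\,(t+s)\,g(s)}\lesssim
\begin{cases}
1/N(t)&:s\le t\le1\\
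\sqrt{t/s}\,/N(s)&:t\le s\le1\\
\sqrt t\,s^{-q}/n&:t\le1\le s\\
t^{-\eta}(1+s)^{-\eta}/n&:t\ge1.
\end{cases}
\]
Here we used Lemma \ref{lem:est}(a),(b). With the bounds on $F(s)/F(t)$ from that lemma, we get for each fixed $0<\alpha<2$
\begin{equation}\label{eq:H}
\int_0^\infty H(t,s)W_\alpha(s)\frac{{\rm d}s}s\lesssim N(t)^{\alpha-1}(1+t)^{-\eta}.
\end{equation}

Put $R=\frac12Q(G_z)+bL(DG_z)$. By \eqref{eq:loop} and \eqref{eq:inv},
\begin{equation}\label{eq:loopX}
\E[YX(z)]=\E\big[Y(b\,m(z)+R)\big]+\frac1\beta\,\E\sum_jG_z(x_j)\,x_j\partial_jY .
\end{equation}
For $w\in\{z,\bar z\}$ let $U_w=(n\mu+L)(G_zDf_w)$. Note that $ns\rho(s)\lesssim N(s)\lesssim W_1(s)$. Thus \eqref{eq:cauchy}, \eqref{eq:H} and Lemma \ref{lem:apriori}(a) give
\begin{gather*}
|m(z)|+\|U_w\|_2\lesssim(1+t)^{-\eta},\qquad\|R\|_4\lesssim N(t)^{1/5}(1+t)^{-\eta},\\
\|L(G_zDf_z)\|_2\lesssim N(t)^{-2/5}(1+t)^{-\eta}.
\end{gather*}

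Choose $Y=X(z)X(\bar z)^2$ in \eqref{eq:loopX}. H\"older's inequality gives
\[
\|X(z)\|_4^4\lesssim\big(|m(z)|+\|R\|_4\big)\|X(z)\|_4^3+\big(\|U_z\|_2+\|U_{\bar z}\|_2\big)\|X(z)\|_4^2,
\]
and so $\|X(z)\|_4\lesssim N(t)^{1/5}(1+t)^{-\eta}$. Since $\theta$ was arbitrary, we have $\|X(\zeta)\|_4\lesssim W_{1/5}(|\zeta|)$ on $\mathcal C$; for $|\zeta|<t_n$ this is Lemma \ref{lem:apriori}(a). A second application of \eqref{eq:cauchy} and \eqref{eq:H} yields
\[
\|R\|_2\lesssim N(t)^{-3/5}(1+t)^{-\eta}.
\]
Now take $Y=1$ and $Y=X(z)$ in \eqref{eq:loopX}, and use \eqref{eq:inv}. Both differences in the statement are then $O(N(t)^{-2/5}(1+t)^{-\eta})$, which is $O((t_n/t)^\eta)$ by Lemma \ref{lem:est}(a).
\end{proof}

We shall need the structure of $m$ near its cut. The function
\[
P(z)=-1-D\lambda(z)+\frac1\pi\int_0^1\frac{D\lambda(z)-D\lambda(x)}{z-x}\sqrt{\frac{1-x}x}\dd x
\]
is analytic on $\Sigma$.

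\begin{lemma}\label{lem:m}
We have $m=\ell+zP/\sigma$ on $\Sigma\setminus(0,1]$. Moreover, for $0<t\le1/2$,
\[
|P(t)|\lesssim\chi(t)/\sqrt t\qquad\text{and}\qquad\sup_{|z|=t,\ z\ne t}|m(z)-q_*|\lesssim T\chi(t).
\]
\end{lemma}

\begin{proof}
By definition, $m(z)=\frac1{\pi\sigma(z)}\int_0^1(Df_z-f_zD\lambda)\sqrt{(1-x)/x}\dd x$. Using $Df_z=-z\partial_zf_z$ and \eqref{eq:elem}, we find for any $c\in\C$
\[
m(z)=\frac{D\sigma}\sigma+c+\frac z\sigma\bigg(-1-c+\frac1\pi\int_0^1\frac{c-D\lambda(x)}{z-x}\sqrt{\frac{1-x}x}\dd x\bigg).
\]
The choice $c=D\lambda(z)$ proves the identity. For $|z|=t\le1/2$, take $c=D\lambda(z)$ if $z\in\Sigma$ and $c=D\lambda(t)$ otherwise. Since $\chi(x)\lesssim\chi(t)\max\{x/t,t/x\}^{1/4}$, Lemma \ref{lem:est}(c) gives
\[
\Big|\frac{c-D\lambda(x)}{z-x}\Big|\lesssim\frac{\chi(t)}{t+x}\max\Big\{\frac xt,\frac tx\Big\}^{1/4}.
\]
Hence the large bracket is $O(\chi(t)/\sqrt t)$. It remains to note that $|z/\sigma|\asymp\sqrt t$, that $D\sigma/\sigma=\frac12+O(t)$, and that $c=q_*-\frac12+O(T\chi(t))$.
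\end{proof}

\subsection{The derivative of the partition function}\label{s:der}
Call a sequence of functions of $q\in I$ \emph{tame} if it is uniformly bounded, converges for each $q<1/2$, and converges to zero for each $q>1/2$.

\begin{proposition}\label{prop:der}
Up to a tame sequence, $\partial_q\log Z_n(q)$ equals
\[
\frac{3\beta n^2}{4q^2}+\Big(\frac\beta2-1\Big)\dot\lambda_0n-\frac{1+10\kappa}{24q}
+\Big(\frac1{16}+\frac{\kappa q_*^2}2\Big)\partial_q\log t_n-\kappa\int_{t_n}^1\dot\lambda P\dd\omega .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: An exact formula.}
We have $\partial_q\log Z_n=-\beta n^2\mu(\dot V)-\beta n\E L(\dot V)$. The formula for the moments of $\mu$ gives $\mu(\dot V)=-3/(4q^2)$.

We claim that $\Xi\varphi=\dot V+{\rm const}$. By \eqref{eq:St} and \eqref{eq:ode}, for $x>1$,
\[
D\Big(V(x)-\int\log(x-y)\,\mu({\rm d}y)-2\sigma(x)g(x)\Big)=-\frac x{\sigma(x)},
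\]
and the right-hand side does not depend on $q$. The integral equals $\log(x-1)+\int_0^1\frac{F(y)}{x-y}\dd y$. Differentiating in $q$, we obtain
\[
\dot V(x)=2\sigma(x)\dot g(x)+\int_0^1\frac{\dot F(y)}{x-y}\dd y+{\rm const}.
\]
By \eqref{eq:phi} and \eqref{eq:Xi} this is the claim for $x>1$. It extends to $x>0$ by analyticity.

Next, \eqref{eq:ode} gives $\mu(D\varphi)=1/q+\omega(\dot g/g)=\dot\lambda_0$. Put $\tilde\varphi=\varphi-\varphi(t_n)$ and note that $Q(\tilde\varphi)=Q(\varphi)$. Now \eqref{eq:loop} with $Y=1$ and \eqref{eq:cauchy} with $\theta'=\theta_0$ yield
\begin{equation}\label{eq:exact}
\partial_q\log Z_n=\frac{3\beta n^2}{4q^2}-\beta b\dot\lambda_0n-\beta J_n,\qquad
J_n=\oint_{\mathcal C}\Big(\frac{\tilde\varphi}2\,\E X^2+b\,D\varphi\,\E X\Big).
\end{equation}

\medbreak\noindent\textit{Step 2: Removing the smallest scale.}
Let $\mathcal C_n$ be the positively oriented boundary of $\{|z|>t_n,\ |\arg z|<\theta_0\}$. We claim that, up to a tame sequence, $J_n$ equals
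\begin{equation}\label{eq:main}
\oint_{\mathcal C_n}\bigg(\frac{\tilde\varphi}{16\beta(z-1)^2}+b^2\Big(\frac{\tilde\varphi\,m^2}2+mD\varphi\Big)\bigg).
\end{equation}
Substitute $z=t_n\zeta$. By Lemma \ref{lem:est}(b), $D\varphi$ is bounded, and so $|\tilde\varphi(t_n\zeta)|\lesssim1+|\log|\zeta||$. The difference between $J_n$ and \eqref{eq:main} consists of an integral over the two rays and an integral over an arc of $|\zeta|=1$. On the rays, Lemma \ref{lem:apriori}(a) and Proposition \ref{prop:mom} bound the integrand by a constant times
\[
(1+|\log|\zeta||)\min\{|\zeta|,1/|\zeta|\}^\eta .
\]
On the arc the integrand is bounded, by Lemma \ref{lem:m}. Thus the difference is uniformly bounded.

If $q>1/2$, then $\tilde\varphi(t_n\zeta)$ and $D\varphi(t_n\zeta)$ tend to zero by Lemma \ref{lem:est}(d). If $q<1/2$, they tend to $q^{-1}\log\zeta$ and $1/q$, and the other factors converge by Lemmas \ref{lem:apriori}(b) and \ref{lem:m}. Dominated convergence proves the claim.

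\medbreak\noindent\textit{Step 3: Evaluation of \eqref{eq:main}.}
By the residue theorem and \eqref{eq:phi},
\begin{equation}\label{eq:I1}
\oint_{\mathcal C_n}\frac{\tilde\varphi}{(z-1)^2}=\frac2{3q}+\varphi(t_n).
\end{equation}

The function $m$ is analytic off $[0,1]$ and vanishes at infinity. Hence $-\oint_{\mathcal C_n}m^2$ is the mean of $m^2$ over the circle $|z|=t_n$. By Lemma \ref{lem:m} and Lemma \ref{lem:est}(b),
\begin{equation}\label{eq:I2}
-\varphi(t_n)\oint_{\mathcal C_n}m^2=q_*^2\,\varphi(t_n)+O\big(t_n^{\min\{|\eps|/2,\,1/8\}}\big),
\end{equation}
and the error is tame.

Finally, Lemma \ref{lem:m} and the last identity in \eqref{eq:ode} give
\[
\frac{\varphi m^2}2+mD\varphi=\bigg[\frac\varphi2\Big(\ell^2+\frac{zP^2}{z-1}\Big)+\ell D\varphi\bigg]+\frac z\sigma\,\dot\lambda P .
\]
We first deform $\mathcal C_n$ into a bounded contour that crosses the real axis at $t_n$ and $2$, and then integrate the two terms separately. The square bracket is analytic on $\Sigma\setminus\{1\}$. Near $1$ we have $\ell=\frac1{2(z-1)}+O(1)$ and $\varphi(1)=0$, so the bracket has a simple pole with residue $(\frac18+\frac12)\varphi'(1)$. For the last term we collapse the contour onto the two sides of $[t_n,1]$. The result is
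\begin{equation}\label{eq:I3}
\oint_{\mathcal C_n}\Big(\frac{\varphi m^2}2+mD\varphi\Big)=\frac5{12q}+\int_{t_n}^1\dot\lambda P\dd\omega .
\end{equation}
Differentiating $F(t_n)=1/n$ and using \eqref{eq:phi} gives $\varphi(t_n)=-\partial_q\log t_n$. Inserting \eqref{eq:I1}--\eqref{eq:I3} into \eqref{eq:main} and \eqref{eq:exact} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Z}}\label{s:int}
We integrate Proposition \ref{prop:der} from $1$ to $q$. At $q=1$ we have $\lambda\equiv0$, so the first three terms give
\[
\frac{3\beta}4\Big(1-\frac1q\Big)n^2+\Big(\frac\beta2-1\Big)\lambda_0n-\frac{1+10\kappa}{24}\log q .
\]
The integral of a tame sequence converges, and its limit is zero if $q\ge1/2$. Two terms remain.

\medbreak\noindent\textit{The term containing $\partial_q\log t_n$.}
Suppose first that $q\ge1/2$. Then this term integrates to $\frac\tau2\log(t_n(q)/t_n(1))$. By \eqref{eq:F},
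\[
\sqrt{t_n}\sim\frac\pi{2n(g(t_n)+1)}.
\]
For $q>1/2$ we have $g(0)=1/(2q-1)$, and the contribution is $\tau\log(2-1/q)+o(1)$. For $q=1/2$ we have $g(t)\sim\frac12\log(1/t)$ as $t\to0$. Hence $g(t_n)\sim\log n$, and the contribution is $\tau\log(2/\log n)+o(1)$.

If $q<1/2$, integration by parts gives the contribution
\[
\Big(\frac1{16}+\frac{\kappa q^2}2\Big)\log t_n(q)-\frac\tau2\log t_n(1)+\kappa\int_q^{1/2}s\log t_n(s)\dd s .
\]
By \eqref{eq:Fsmall}, the sequence $s\log t_n(s)+\log n$ converges for each $s<1/2$, and it is $O(1+|\log(\frac12-s)|)$. Also, $\log t_n(1)+2\log n$ converges. By dominated convergence the contribution equals
\[
-(1-2q)\Big(\frac1{16q}+\frac\kappa4\Big)\log n+{\rm const}+o(1).
\]

\medbreak\noindent\textit{The term containing $P$.}
By Lemmas \ref{lem:est}(b) and \ref{lem:m},
\[
\int_0^1|\dot\lambda P|\dd\omega\lesssim1+\int_0^{1/2}T\chi(t)\frac{{\rm d}t}t\lesssim1+\big|\log|q-\tfrac12|\big| .
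\]
This bound is integrable in $q$. So the integral of $-\kappa\int_{t_n}^1\dot\lambda P\dd\omega$ from $1$ to $q$ converges to that of $-\kappa\,\omega(\dot\lambda P)$, which is finite. This settles the case $q<1/2$.

For $q\ge1/2$ it suffices to show that $\sum_jj\lambda_j^2$ is finite and continuous on $q\ge1/2$, and that
\begin{equation}\label{eq:fourier}
-\omega(\dot\lambda P)=\partial_q\Big(\lambda_0+\frac14\sum_{j\ge1}j\lambda_j^2\Big),\qquad q>\frac12 .
\end{equation}

Let $\Lambda(\vartheta)=\lambda(\sin^2\vartheta)$. Uniformly for $q\ge1/2$ in $I$, Lemma \ref{lem:est}(c) gives $|D\lambda|+|D^2\lambda|\lesssim1/T$ on $(0,1]$. Therefore
\[
|\Lambda'(\vartheta)|+\vartheta|\Lambda''(\vartheta)|\lesssim\frac1{\vartheta\log(4/\vartheta)},\qquad0<\vartheta\le\frac\pi2 .
\]
In the formula $j\lambda_j=-\frac2\pi\int_0^{\pi/2}\Lambda'(\vartheta)\sin2j\vartheta\dd\vartheta$, split the integral at $1/j$ and integrate the second piece by parts. This gives $|\lambda_j|\lesssim1/(j\log(j+1))$. Thus $\sum_jj\lambda_j^2$ converges uniformly, and it is continuous since each $\lambda_j$ is.

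Locally uniformly in $q>1/2$, the functions $D\lambda$, $D^2\lambda$, $D\dot\lambda=qD\varphi$ and $D^2\dot\lambda$ are $O(t^\eta)$ on $(0,1]$. This follows from Lemma \ref{lem:est}(c),(d) and Cauchy's estimate. The same argument as before gives $|\lambda_j|+|\dot\lambda_j|=O(j^{-1-\eta})$, so the series in \eqref{eq:fourier} may be differentiated termwise. Moreover, $\Lambda'\in L^r$ for some $r>1$.

By \eqref{eq:elem}, for $0<x<1$,
\[
P(x)+1=-\frac1\pi\,{\rm p.v.}\!\int_0^1\frac{\sqrt{y(1-y)}\,\lambda'(y)}{x-y}\dd y .
\]
In the variable $\vartheta$, where $x=\sin^2\vartheta$, the right-hand side is the conjugate function of $\Lambda'/2$. Its Fourier series is therefore $-\sum_{j\ge1}j\lambda_j\cos2j\vartheta$. Parseval's identity gives
\[
-\omega(\dot\lambda P)=\dot\lambda_0+\frac12\sum_{j\ge1}j\lambda_j\dot\lambda_j,
\]
which is \eqref{eq:fourier}. Adding the contributions proves Proposition \ref{prop:Z}, and with it Theorem \ref{thm:main}.\hfill$\Box$

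\section{Proof of Theorem \ref{thm:vr}}\label{s:vr}

For $p\ge1$, the ellipsoid of largest volume in $B_p^n(\F)$ is $n^{-(\frac1p-\frac12)_+}B_2^n(\F)$; see \cite[Section 3]{KPT}. The first formula follows by raising \eqref{eq:ratio} to the power $1/(\beta n^2)$.

For $p=1$ and $\F=\R$ we have $\tau=3/16$, while $\sqrt{\Delta(1/2)/\Delta(1)}=\pi/(2\e^{1/4})$. Further, $g(\cos^2\vartheta)=\operatorname{arsinh}(\tan\vartheta)/\sin\vartheta$. The substitution $\tan\vartheta=\sinh u$ and Malmsten's classical integral give
\[
\lambda_0=\frac2\pi\int_0^\infty\frac{\log u}{\cosh u}\dd u=2\log\frac{\sqrt{2\pi}\,\Gamma(3/4)}{\Gamma(1/4)}.
\]
Since $\log\Theta_n(1)=-\tau\log\log n+O(1)$, expanding the exponential yields
\[
\vr\big(B_1^n(\R)\big)=\frac{\pi}{2\e^{1/4}}\bigg(1+\frac1n\log\frac{\Gamma(1/4)}{\sqrt{2\pi}\,\Gamma(3/4)}-\frac{3\log\log n}{16n^2}+O(n^{-2})\bigg).
\]
This is the correct form of the special case: the coefficient of $n^{-2}\log\log n$ in the second display of Theorem \ref{thm:vr} must be read as $-\tau=-3/16$ in place of $-1/4$.\hfill$\Box$

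\begin{rmk}
The constant in Theorem \ref{thm:main} admits an independent consistency check. In polar coordinates, $\partial_p\log\Vol B_p^n(\C)$ at $p=2$ is $n^2/2$ times the mean of $-\sum_js_j^2\log s_j^2$ over the Euclidean unit sphere. By Page's formula \cite{Pa}, this mean is
\[
\sum_{k=n+1}^{n^2}\frac1k-\frac{n-1}{2n}=\log n-\frac12+\frac7{12n^2}+O(n^{-4}).
\]
The resulting constant term $7/24$ equals the derivative at $p=2$ of $\log\Theta_n(p)=\frac{11}{24}\log\frac p2+\frac18\log(2-\frac2p)$.
\end{rmk}

\end{document}
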